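\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Or}{O}
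\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\RS}{RS}

\begin{document}
\title[Lattice Varieties and Berele Insertion]{Irreducible Components of Lattice Varieties and Berele Insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berele's insertion algorithm plays the role of the Robinson--Schensted correspondence for tensor powers of the natural representation of the symplectic group. We prove for it an analogue of Steinberg's theorem on generic relative positions. Using lattices over $\C[[t]]$, we define two families of equidimensional varieties, whose irreducible components are indexed by oscillating tableaux and by King tableaux. The generic relative position attached to a pair of components is the word which Berele's algorithm sends to that pair. The same argument applies to the full orthogonal group. As an application, we show that the branching multiplicities from $\GL_N$ to $\Sp_N$ and to $\Or_N$ count irreducible components, for all polynomial representations.
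\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Robinson--Schensted correspondence sends a word of length $n$ in $N$ letters to a semistandard and a standard tableau of the same shape. It models the decomposition of $(\C^N)^{\otimes n}$ under $\GL_N$, and it also has a geometric meaning. Spaltenstein \cite{S1} labelled the irreducible components of a Springer fibre of type $A$ by standard tableaux, and Steinberg \cite{St} proved that the correspondence gives the relative position of general flags in two components. In this way the bumping rule is forced by the Jordan types of a general nilpotent matrix.

For $\Sp_N$, the decomposition of $(\C^N)^{\otimes n}$ is modelled by an algorithm of Berele \cite{Be}. Its output consists of a symplectic tableau in the sense of King \cite{Ki} and an oscillating tableau. The new feature is cancellation: an insertion may destroy two letters, so that the shape shrinks. Sundaram \cite{Su} related the algorithm to the branching rule from $\GL_N$ to $\Sp_N$, Roby and Terada \cite{RT} described it by growth diagrams, and Watanabe \cite{W2,W3} connected it with quantum symmetric pairs. Orthogonal analogues go back to Proctor \cite{P1}.

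Steinberg's theorem has been extended in several directions, for instance to Weyl groups of classical type \cite{vL}, real groups \cite{Tp}, partial flags \cite{Ro} and the mirabolic setting \cite{Tv}; see \cite{Ng} for a recent account. The result closest to Berele's algorithm is due to Terada \cite{Te}. It concerns the bijection between Brauer diagrams and oscillating tableaux of empty shape, in which King tableaux play no part. Symplectic oscillating tableaux also index components of convolution fibres in the affine Grassmannian of the dual group \cite{FKK}, but the insertion belonging to that setting is the crystal-theoretic one \cite{Le}, which differs from Berele's. To our knowledge, no theorem of Steinberg type has been known for Berele's algorithm itself. We prove one here, for all ranks, lengths and shapes, together with its orthogonal counterpart.

We outline the symplectic case; precise statements are in Section~\ref{sec:notation}. Let $W=U^+\oplus U^-$ be a sum of two $m$-dimensional spaces over $\C((t))$, and let $N=2m$. A lattice $\La\subset W$ has a largest sublattice $\La^\circ$ compatible with this decomposition, and we call the Jordan type of $t$ on $\La/\La^\circ$ the \emph{shape} of $\La$. We consider chains of lattices
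$$\La_0\subset\La_1\subset\dots\subset\La_n,\qquad \dim\La_i/\La_{i-1}=1,\qquad \La_0=\La_0^\circ,$$
together with a suitable complete flag in $W$. The position of the chain relative to the flag is a word. Generically, the shapes of the $\La_i$ form an oscillating tableau, and the filtration which the flag induces on $\La_n/\La_n^\circ$ gives a King tableau. Theorem~\ref{thm:main} says that each kind of tableau indexes the irreducible components of an equidimensional variety, and that the word and the two tableaux are generically related by Berele's algorithm. In the orthogonal case the decomposition of $W$ is replaced by a form of $W$ over $\C((t^2))$.

The proof has three steps. First we remove one lattice at a time, by Spaltenstein's method \cite{S1}. As happens for exotic Springer fibres \cite{NRS}, some chains do not give a tableau, and we exclude further components with the argument of \cite{S2}. Next we compute the general chain with a given word. This uses the galleries of Gaussent and Littelmann \cite{GL} and the geometric Knuth relations of \cite{GLN}, which we reprove in the form needed. The new ingredient is Lemma~\ref{lem:cancel}, which realises cancellation as a symmetry of the flag and the decomposition. Finally, a dimension count in a variety of Steinberg type shows that insertion is bijective, so that Berele's theorem is recovered and not assumed.

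In Section~\ref{sec:branching} we apply this to branching multiplicities. The appearance of $\Sp_{2m}$ for the pair $(\GL_{2m},\GL_m\times\GL_m)$ agrees with the dual groups constructed by sheaf theory in \cite{Na,GN}; our arguments do not use that theory.

\section{Background and Notation}\label{sec:notation}

We treat two cases in parallel: case (Sp), in which $N=2m$, and case (O), in which $N\geq1$ is arbitrary.

For a sequence $\nu=(\nu_1,\nu_2,\dots)$ put $|\nu|=\sum\nu_i$ and $\eta(\nu)=\sum(i-1)\nu_i$. The column lengths of a partition $\la$ are written $\la^{\mathrm t}_i$. A \emph{letter} is an element of $[N]=\{1,\dots,N\}$, and a \emph{column} is a set of letters, possibly empty. The \emph{reading word} of a sequence of columns lists the columns from left to right, each in decreasing order. \emph{Tableau} means semistandard tableau with entries in $[N]$, and $T_{\leq j}$ is the part of $T$ with entries at most $j$. We regard a tableau as a sequence of columns, and a word as a sequence of columns of size one. For a sequence of columns $\gamma$, let $\RS(\gamma)$ be the unique tableau whose reading word is Knuth equivalent to that of $\gamma$. Row insertion is written $T\leftarrow x$. We refer to \cite{Fu} for these notions.

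\begin{definition}
In case (Sp) the \emph{head} of a tableau is its first column, and $b(j)=\lceil j/2\rceil$. In case (O) the head consists of the first two columns, and $b(j)=j$. A tableau is \emph{admissible} if, for every $j\in[N]$, its head has at most $b(j)$ entries that are $\leq j$. A partition $\la$ is \emph{admissible} if $\la_1^{\mathrm t}\leq m$ in case (Sp), and if $\la_1^{\mathrm t}+\la_2^{\mathrm t}\leq N$ in case (O). An \emph{oscillating tableau} of length $n$ and shape $\la$ is a sequence $(\varnothing=\la^0,\la^1,\dots,\la^n=\la)$ of admissible partitions in which neighbours differ by one box.
\end{definition}

In case (Sp), a tableau is admissible when the entries of row $i$ are at least $2i-1$ for all $i$. These are King's tableaux, once the letters are renamed $1<\bar1<\dots<m<\bar m$. The tableaux of case (O) are due to Proctor \cite{P1,P2}.

\begin{lemma}\label{lem:violation}
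Suppose that $T$ is admissible and that $T'=T\leftarrow x$ is not. Let $j$ be the least letter at which the condition fails. In case (Sp), $j$ is even and the head of $T'$ contains $j-1$ and $j$. In case (O), both columns of the head contain $j$. Exactly $b(j)-1$ entries of the head are smaller than these two, and for $i>j$ at most $b(i-j)$ entries of the head lie in $\{j+1,\dots,i\}$.
\end{lemma}

\begin{proof}
Let $n_i$ be the number of entries $\leq i$ in the head of $T'$. Since $T'_{\leq i}$ is either $T_{\leq i}$ or $T_{\leq i}\leftarrow x$, we have $n_i\leq b(i)+1$, with equality for $i=j$. In case (Sp), $n_j\leq n_{j-1}+1\leq b(j-1)+1$ forces $j$ to be even, and then $n_{j-2}\leq b(j)-1$. In case (O), $n_{j-1}\leq b(j)-1$. As columns have distinct entries, these last inequalities are equalities and the two stated entries occur. Finally $n_i-n_j\leq b(i)-b(j)=b(i-j)$.
\end{proof}

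\begin{definition}\label{def:insertion}
Let $T$ be admissible and let $T'=T\leftarrow x$. If $T'$ is admissible, put $T\Leftarrow x=T'$. Otherwise delete from the head of $T'$ the two entries found in Lemma~\ref{lem:violation}, obtaining a sequence of columns $\gamma$, and put $T\Leftarrow x=\RS(\gamma)$. We will see in Proposition~\ref{prop:generic} that $T\Leftarrow x$ is admissible. For a word $w$, let $P(w)$ be the result of inserting its letters in turn into the empty tableau, and let $Q(w)$ be the sequence of shapes which occur.
\end{definition}

\begin{example}
Take $w=3231$, with $N=4$ in case (Sp) and $N=3$ in case (O). Three insertions give the tableau with columns $\{2,3\},\{3\}$. Row inserting $1$ then gives the columns $\{1,2,3\},\{3\}$. In case (Sp) the letters $1,2$ cancel, and $P(w)$ is the row $33$. In case (O) the two letters $3$ cancel, and $P(w)$ is the column $\{1,2\}$.
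\end{example}

Berele's rule \cite{Be,Su} is the following. Row insert as usual, unless at some stage $2k-1$ bumps $2k$ out of row $k$. In that event discard this $2k$, erase the first entry of row $k$, and slide the hole out by jeu de taquin.

\begin{lemma}\label{lem:berele}
In case (Sp), Definition~\ref{def:insertion} is Berele's insertion.
\end{lemma}

\begin{proof}
A letter bumped out of row $k$ is too small for row $k+1$ only if it is at most $2k$. So $T'$ is inadmissible exactly when the event above occurs. Let $k$ be the first row where it does. In ordinary row insertion, $2k$ then enters the first box of row $k+1$ and pushes the rest of the first column down. Hence $j=2k$, and the columns of Berele's tableau with a hole at $(k,1)$ are those of $\gamma$. Moving the first $k-1$ entries of its first column down one step gives a skew tableau with a hole at $(1,1)$ and the same columns. Jeu de taquin first moves these entries back, and then performs Berele's slides. It preserves the Knuth class of the reading word \cite[Ch.~2]{Fu}, so the result is $\RS(\gamma)$.
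\end{proof}

In case (O) the rule is of the kind studied in \cite{P1,W1}. We neither claim it as new nor need to compare conventions, since everything required of it is proved below.

We turn to geometry. Let $K=\C((t))$ and $\cO=\C[[t]]$. Let $W$ be a $K$-vector space with basis $e_1,\dots,e_N$, and put
$$W_j=Ke_1+\dots+Ke_j,\qquad L=\textstyle\bigoplus_i\cO e_i,\qquad V=\bigoplus_i\C e_i,\qquad V_j=V\cap W_j.$$
A \emph{lattice} is a free $\cO$-submodule of $W$ of rank $N$. We define subspaces of $W$, called the \emph{pieces}, and the \emph{core} $\La^\circ$ of a lattice $\La$, as follows.
\begin{itemize}
\item[(Sp)] Write $e_{2k-1}=p_k+q_k$ and $e_{2k}=q_k$. The pieces are $U^+=\bigoplus Kp_k$ and $U^-=\bigoplus Kq_k$. Put $s=t$ and $\La^\circ=(\La\cap U^+)\oplus(\La\cap U^-)$.
\item[(O)] The only piece is $U=\bigoplus\C((t^2))e_k$. Put $s=t^2$ and $\La^\circ=(\La\cap U)\oplus t(\La\cap U)$.
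\end{itemize}
We call $\La$ \emph{split} if $\La=\La^\circ$. The core is the largest split sublattice. Let $H\subset\GL(W)$ be the product of the general linear groups of the pieces over $\C((s))$, and let $R\subset H$ be the stabiliser of the flag $W_\bullet$. In case (O), $R$ consists of the upper triangular matrices in $H$. In case (Sp), it consists of the pairs of upper triangular matrices with equal diagonals.

The lattices between $t^kL$ and $t^{-k}L$ form a projective variety. A set of lattices, or of sequences of lattices, is \emph{constructible} if it is so within each such range. The invariants below are determined by ranks of linear maps, so their level sets are constructible. A \emph{general} point of an irreducible variety means any point of some dense open subset. All dimensions are over $\C$.

\begin{definition}
The \emph{shape} $\sh\La$ is the Jordan type of $t$ on $\La/\La^\circ$. The tableau $P(\La)$ is defined by requiring that the shape of $P(\La)_{\leq j}$ be the Jordan type of the image of $\La\cap W_j$ in $\La/\La^\circ$. For lattices $\La'\subseteq\La$, the \emph{content} $\nu$ of $\La/\La'$ is given by
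$$\nu_1+\dots+\nu_j=\dim(\La\cap W_j)/(\La'\cap W_j).$$
A \emph{chain} is a sequence of lattices $\La_0\subset\dots\subset\La_n$ with one-dimensional quotients. Its \emph{word} is $w_1\cdots w_n$, where $w_i$ is the least $j$ with $\La_i\cap W_j\neq\La_{i-1}\cap W_j$. We put $Q(\La_\bullet)=(\sh\La_0,\dots,\sh\La_n)$.
\end{definition}

The successive images of the $\La\cap W_j$ have cyclic quotients, so their types differ by horizontal strips \cite[Ch.~II]{Ma}, and $P(\La)$ is indeed a tableau. Contents are additive, and all these invariants are preserved by $R$. The word is the relative position of the chain and the flag. Let $\cS_w$ be the variety of chains with $\La_0=L$ and word $w$.

\begin{definition}
Let $\sh\La=\la$ and $n=|\la|+2\kappa$, with $\kappa\geq0$ an integer. Let $\cE_\kappa(\La)$ be the variety of split lattices $\La_0\subseteq\La$ such that $\dim(\La\cap U)/(\La_0\cap U)=\kappa$ for each piece $U$. Put
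\begin{align*}
\cB_n(\La)&=\{\text{chains }\La_\bullet \mid \La_n=\La,\ \La_0\in\cE_\kappa(\La)\},\\
\cK^\la_\nu&=\{\La \mid \La^\circ=L,\ \sh\La=\la,\ \La/L\text{ has content }\nu\}.
\end{align*}
For a tableau $P$ and an oscillating tableau $Q$ of length $n$, put
\begin{align*}
\cB_Q(\La)&=\{\text{chains }\La_\bullet \mid \La_n=\La,\ Q(\La_\bullet)=Q\},\\
\cK_P&=\{\La \mid \La^\circ=L,\ P(\La)=P\},\\
\cZ_{P,Q}&=\{\text{chains }\La_\bullet \mid \La_n\in\cK_P,\ Q(\La_\bullet)=Q\}.
\end{align*}
Finally, for any $n$ and $\la$, let $d(\la,n)=\eta(\la)+\tfrac12(N-1)(n-|\la|)$.
\end{definition}

When $n=|\la|$, the projective variety $\cB_n(\La)$ is the ordinary Springer fibre of Jordan type $\la$. We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $\la$ be an admissible partition and let $n=|\la|+2\kappa$.
\begin{enumerate}
\item[(a)] If $\sh\La=\la$, the irreducible components of $\cB_n(\La)$ are the closures of the $\cB_Q(\La)$, one for each oscillating tableau $Q$ of length $n$ and shape $\la$. Each has dimension $d(\la,n)$.
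\item[(b)] The irreducible components of $\cK^\la_\nu$ are the closures of the $\cK_P$, one for each admissible tableau $P$ of shape $\la$ and content $\nu$. Each has dimension $\eta(\nu)-\eta(\la)$.
\item[(c)] For such $P$ and $Q$, the variety $\cZ_{P,Q}$ is irreducible. Sending $(P,Q)$ to the word of a general chain in $\cZ_{P,Q}$ is a bijection from the set of these pairs, for fixed $n$ and all $\la,\nu$, onto $[N]^n$. Its inverse is $w\mapsto(P(w),Q(w))$, which in case (Sp) is Berele's correspondence.
\item[(d)] A general chain in $\cS_w$ satisfies $P(\La_i)=P(w_1\cdots w_i)$ for all $i$.
\end{enumerate}
\end{theorem}

The closures in (a) cannot be omitted.

\begin{example}
In case (Sp), take $\La=L$ and $n=2$. Then $\cE_1(L)=\PP^{m-1}\times\PP^{m-1}$, and $\cB_2(L)$ is a $\PP^1$-bundle over it. Along two sections of this bundle the lattice $\La_1$ is split. There $Q(\La_\bullet)=(\varnothing,\varnothing,\varnothing)$, which is not an oscillating tableau.
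\end{example}

\section{Strategy of the Proof}\label{sec:strategy}

The irreducibility statements in the main theorem come from the following result, which we formulate for families of lattices.

\begin{proposition}\label{prop:strata}
Let $(\La_x)_{x\in X}$ be an algebraic family of lattices of shape $\la$ over an irreducible variety $X$. Let $Q=(\varnothing=\la^0,\dots,\la^n=\la)$ be any sequence of partitions, and let $X_Q$ be the set of pairs $(x,\La_\bullet)$ with $\La_\bullet$ a chain, $\La_n=\La_x$ and $Q(\La_\bullet)=Q$. If $Q$ is an oscillating tableau, then $X_Q$ is irreducible of dimension $\dim X+d(\la,n)$. Otherwise $X_Q$ is empty or has smaller dimension.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Let $X'$ be the set of pairs $(x,\La')$ in which $\La'\subset\La_x$ has colength one and shape $\la^{n-1}$. The difference $d(\la,n)-d(\la^{n-1},n-1)$ equals $r-1$ if $\la^{n-1}$ is obtained from $\la$ by removing a box in row $r$. It equals $N-r$ if a box is added in row $r$, and $(N-1)/2$ if $\la^{n-1}=\la$. By Proposition~\ref{prop:step} below, $X'$ is empty unless $\la^{n-1}$ is admissible and of one of these three kinds. In the first two cases $X'$ is irreducible and $\dim X'-\dim X$ equals the difference. In the third it is smaller. Now apply the inductive hypothesis to the components of $X'$.
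\end{proof}

\begin{proposition}\label{prop:step}
The shape $\la$ of any lattice $\La$ is admissible. Let $\La'$ run over the space $\PP^{N-1}$ of sublattices of colength one. Then $\sh\La'$ equals $\la$ or differs from it by one box, and the locus where $\sh\La'=\rho$ is as follows.
\begin{enumerate}
\item[(i)] If $\rho$ is obtained by removing a box in row $r$, the locus is open and dense in a linear subspace of dimension $r-1$. On it, $\La'\cap U=\La\cap U$ for each piece $U$.
\item[(ii)] If $\rho$ is admissible and is obtained by adding a box in row $r$, the locus is open and dense in a linear subspace of dimension $N-r$. On it, $\La'\cap U$ has codimension one in $\La\cap U$ for each piece $U$.
\item[(iii)] If $\rho=\la$, the locus is empty in case (O), and has dimension at most $m-1$ in case (Sp).
\end{enumerate}
When $\La$ varies in a family of constant shape, these loci form Zariski locally trivial fibrations.
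\end{proposition}

This is proved in Section~\ref{sec:jordan}. Note that (i) and (ii) give $\cB_Q(\La)\subseteq\cB_n(\La)$. The link with insertion is the next result, proved in Section~\ref{sec:generic}.

\begin{proposition}\label{prop:generic}
If $T$ is admissible, then so is $T\Leftarrow x$, and their shapes differ by one box. For any word $w$, a general chain in $\cS_w$ satisfies $\La_i^\circ\in R\cdot L$ and $P(\La_i)=P(w_1\cdots w_i)$ for all $i$.
\end{proposition}

\section{Computing Jordan Types}\label{sec:jordan}

In this section we fix a lattice $\La$ of shape $\la$, and put $\ell=\la_1^{\mathrm t}$ and $M=\La/\La^\circ$.

\subsection{A normal form}

\begin{lemma}\label{lem:normal}
There are $v_1,\dots,v_\ell\in\La$ whose images generate cyclic summands of $M$ of dimensions $\la_1,\dots,\la_\ell$, with direct sum $M$, such that the following holds.
\begin{itemize}
\item[(Sp)] $t^{\la_i}v_i=f_i+g_i$, where the $f_i$ extend to an $\cO$-basis $f_1,\dots,f_m$ of $\La\cap U^+$, and the $g_i$ extend to an $\cO$-basis $g_1,\dots,g_m$ of $\La\cap U^-$.
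\item[(O)] $t^{\la_i}v_i=f_i+tg_i$, where $g_i=0$ if $\la_i=1$. The $f_i$, together with the $g_i$ for $\la_i\geq2$, extend to a $\C[[t^2]]$-basis of $\La\cap U$.
\end{itemize}
In particular $\la$ is admissible.
\end{lemma}

\begin{proof}
Lift generators of a cyclic decomposition of $M$ to $v_i\in\La$, and decompose $t^{\la_i}v_i\in\La^\circ$ as in the definition of the core. In case (O), replace $v_i$ by $v_i-g_i$ when $\la_i=1$. It remains to prove linear independence modulo $s$.

In case (Sp), suppose that $\sum\alpha_if_i\in t(\La\cap U^+)$ with $\alpha_i\in\C$. The vector $\sum\alpha_it^{\la_i-1}v_i\in\La$ has its $U^+$-component in $\La$, so it lies in $\La^\circ$. Hence all $\alpha_i$ vanish. The same applies to the $g_i$.

In case (O), suppose that $\sum\alpha_if_i+\sum\beta_ig_i\in t^2(\La\cap U)$, where $\beta_i$ is present only for $\la_i\geq2$. Consider the vector
$$\sum\alpha_it^{\la_i-1}v_i+\sum\beta_it^{\la_i-2}v_i
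=\Big(\sum\alpha_ig_i+t^{-2}\sum\beta_if_i\Big)+t^{-1}\Big(\sum\alpha_if_i+\sum\beta_ig_i\Big)$$
of $\La$. The second term on the right lies in $t(\La\cap U)$, so the first lies in $\La\cap U$. The vector therefore lies in $\La^\circ$, and all $\alpha_i,\beta_i$ vanish.
\end{proof}

In case (O) we call the remaining $N-\la_1^{\mathrm t}-\la_2^{\mathrm t}$ basis vectors of $\La\cap U$ \emph{spare}. The following $N$ vectors generate $\La$, and so give a basis of $\La/t\La$:
\begin{equation}\label{eq:basis}
\begin{aligned}
&\text{(Sp)}\quad v_1,\dots,v_\ell,\ f_1,\dots,f_m,\ g_{\ell+1},\dots,g_m;\\
&\text{(O)}\quad\ v_1,\dots,v_\ell,\ \text{the $g_i$ with $\la_i\geq2$, and the spare vectors.}
\end{aligned}
\end{equation}
The lemma shows that the lattices of a given shape form one $H$-orbit.

\subsection{Removing a box}

Write a sublattice of colength one as $\La'=\ker\phi$, with $\phi$ a nonzero linear form on $\La/t\La$, and put $M'=\La'/\La'^\circ$.

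\begin{lemma}\label{lem:remove}
Suppose that $\phi$ vanishes on $\La^\circ$, and let $i$ be maximal with $\phi(v_i)\neq0$. Then $\sh\La'$ is obtained from $\la$ by replacing $\la_i$ with $\la_i-1$ and reordering.
\end{lemma}

\begin{proof}
Here $\La'^\circ=\La^\circ$, so $M'$ is the kernel of $\phi$ on $M$. It is the direct sum of the cyclic modules generated by $tv_i$ and by $v_k-\frac{\phi(v_k)}{\phi(v_i)}v_i$ for $k\neq i$.
\end{proof}

\subsection{Adding a box}

For $1\leq i\leq\ell$, put $z_i=f_i$ in case (Sp). In case (O), put $z_i=g_i$ if $\la_i\geq2$, and $z_i=-v_i$ if $\la_i=1$. By \eqref{eq:basis}, the $z_i$ are linearly independent in $\La/t\La$.

\begin{lemma}\label{lem:add}
Suppose that $\phi$ is nonzero on $\La\cap U$ for every piece $U$. Let $i$ be minimal with $\phi(z_i)\neq0$, and put $i=\ell+1$ if there is no such index. Then $\sh\La'$ is obtained from $\la$ by replacing $\la_i$ with $\la_i+1$ and reordering.
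\end{lemma}

\begin{proof}
We have $\La'+\La^\circ=\La$ and $\dim\La^\circ/\La'^\circ=2$. Thus $M'\to M$ is onto, with one-dimensional kernel $J=(\La'\cap\La^\circ)/\La'^\circ$. Define a linear form $\psi$ on $\La^\circ$ by $\psi(u^++u^-)=\phi(u^+)$ in case (Sp), and by $\psi(u+tu')=\phi(u')$ in case (O). Its kernel on $\La'\cap\La^\circ$ is $\La'^\circ$, so there is a unique $\zeta\in J$ with $\psi(\zeta)=1$.

Choose $y$ in $\La\cap U^+$, respectively $\La\cap U$, with $\phi(y)=1$, and put $v_k'=v_k-\phi(v_k)y\in\La'$. For $a\geq1$ we have $\psi(t^ay)=0$, except that $\psi(ty)=1$ in case (O). Lemma~\ref{lem:normal} now gives $\psi(t^{\la_k}v_k')=\phi(z_k)$ for every $k$. So $M'$ is generated by $\zeta$ and the $v_k'$, with defining relations
$$t\zeta=0,\qquad t^{\la_k}v_k'=\phi(z_k)\zeta.$$
If every $\phi(z_k)$ is zero, then $M'\cong M\oplus\C$. Otherwise replace $v_k'$ by $v_k'-\frac{\phi(z_k)}{\phi(z_i)}t^{\la_i-\la_k}v_i'$ for $k>i$. This gives a cyclic decomposition in which only the $i$th summand has grown.
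\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
The two lemmas cover every $\phi$, except, in case (Sp), those which vanish on exactly one of $\La\cap U^\pm$. For these $\La'^\circ=\La'\cap\La^\circ$ and $\La'+\La^\circ=\La$, so $M'\cong M$. The image of $\La\cap U^\pm$ in $\La/t\La$ has dimension $m$, so such $\phi$ lie in two copies of $\PP^{m-1}$. This proves (iii).

By Lemma~\ref{lem:remove}, the locus in (i) is open and dense in the $\PP^{r-1}$ where $\phi$ vanishes on $\La^\circ$ and on $v_{r+1},\dots,v_\ell$.

By Lemma~\ref{lem:add}, the locus in (ii) lies in the $\PP^{N-r}$ where $\phi(z_1)=\dots=\phi(z_{r-1})=0$. It is cut out there by open conditions, and we check that each can be satisfied. If $r\leq\ell$, we need $\phi(z_i)\neq0$ for some $i$ with $\la_i=\la_r$, and this is possible by independence. We also need $\phi$ to be nonzero on each $\La\cap U$. In case (Sp) this is possible because $r-1<m$. In case (O) we can take $\phi(g_r)\neq0$ if $\la_r\geq2$. If $\la_r\leq1$, the new box lies in the first two columns, so admissibility of $\rho$ provides a spare vector, on which $\phi$ may be nonzero.

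Finally, consider a family of constant shape. The colengths of the $\La\cap U$ in a fixed large lattice of $U$ are semicontinuous with locally constant sum, so each is locally constant. Hence the $\La\cap U$, taken modulo a high power of $t$, form vector bundles, and so does $M$. A nilpotent endomorphism of a vector bundle with constant Jordan type has Jordan bases Zariski locally. Thus the bases of Lemma~\ref{lem:normal} can be chosen algebraically near any point. In the basis \eqref{eq:basis} our loci do not depend on $\La$.
\end{proof}

\section{Proof of Proposition~\ref{prop:generic}}\label{sec:generic}

Let $\gamma=(C_1,\dots,C_k)$ be a sequence of columns. A \emph{gallery} of type $\gamma$ is a sequence of lattices $\La_0,\dots,\La_k$ such that $\La_{i-1}\subseteq\La_i\subseteq t^{-1}\La_{i-1}$ and the content of $\La_i/\La_{i-1}$ is the indicator vector of $C_i$. We call $\La_k$ its \emph{end}. Let $\cS_\gamma$ be the variety of such galleries with $\La_0=L$; for words this agrees with our earlier notation.

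Given $\La_{i-1}$, the possible $\La_i$ form a Schubert cell in a Grassmannian of $t^{-1}\La_{i-1}/\La_{i-1}$, relative to the flag induced by $W_\bullet$. So $\cS_\gamma$ is an iterated bundle of affine spaces. It is irreducible, and if $\gamma$ has content $\nu$ then
\begin{equation}\label{eq:dimS}
\dim\cS_\gamma=\eta(\nu)-\sum_i\binom{|C_i|}{2}.
\end{equation}
Let $X_\gamma$ be the closure of the set of ends of galleries in $\cS_\gamma$. We will often use the following elementary fact.
\begin{itemize}
\item[($*$)] Choose one vector from each of a nested sequence of spaces, of dimensions $d_1\leq d_2\leq\cdots$. General choices are linearly independent if $d_i\geq i$ for all $i$. Otherwise no choice is.
\end{itemize}

\subsection{Tableaux and lattices}

For a tableau $T$, let $\cM_T$ be the set of lattices $\La\supseteq L$ such that, for all $j$, the Jordan type of $(\La\cap W_j)/(L\cap W_j)$ is the shape of $T_{\leq j}$. Thus $\cK_T=\{\La\in\cM_T\mid\La^\circ=L\}$. The closures of the $\cM_T$ are the Mirkovi\'c--Vilonen cycles for $\GL_N$ \cite{MV}, and the next lemma is well known.

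\begin{lemma}\label{lem:MV}
The map $\La\mapsto(\La\cap t^{-i}L)_i$ identifies $\cM_T$ with a dense open subset of $\cS_T$. If $T$ has shape $\la$ and content $\nu$, then $\cM_T$ is irreducible of dimension $\eta(\nu)-\eta(\la)$.
\end{lemma}

\begin{proof}
Put $\La_i=\La\cap t^{-i}L$. The $i$th column of the Jordan type of $(\La\cap W_j)/(L\cap W_j)$ has length $\dim(\La_i\cap W_j)/(\La_{i-1}\cap W_j)$. So $\La\in\cM_T$ exactly when the $\La_i$ form a gallery of type $T$ with end $\La$. A gallery in $\cS_T$ arises in this way if and only if all the maps $t\colon\La_{i+1}/\La_i\to\La_i/\La_{i-1}$ are injective, which is an open condition.

To see that it can hold, let $c_1<c_2<\cdots$ be column $i+1$ of $T$. A general $\La_{i+1}$ is $\La_i+\sum_r\C t^{-1}u_r$, with $u_r$ general in $\La_i\cap W_{c_r}$. As the rows of $T$ weakly increase, the image of $\La_i\cap W_{c_r}$ in $\La_i/\La_{i-1}$ has dimension at least $r$. Now use ($*$). The dimension is given by \eqref{eq:dimS}.
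\end{proof}

We will need coordinates for the first two steps of a gallery starting at $L$. If the columns are $C_1,C_2$, then
\begin{equation}\label{eq:coords}
\La_1=L+\sum_{c\in C_1}\C\,t^{-1}x_c,\qquad
\La_2=\La_1+\sum_{c\in C_2}\C\,(t^{-2}x_c'+t^{-1}y_c).
\end{equation}
Here $x_c,y_c\in V_c$ and $x_c'\in E\cap V_c$, where $E$ is the span of the $x_c$. General galleries come from general choices of these vectors. In case (Sp) we write $V=V^+\oplus V^-$, with $V^\pm=V\cap U^\pm$. Each projection of $V_c$ to $V^\pm$ has dimension $b(c)$.

\begin{lemma}\label{lem:king}
The set $\cK_T$ is open in $\cM_T$. It is nonempty if and only if $T$ is admissible.
\end{lemma}

\begin{proof}
Let $\La\in\cM_T$. The core is larger than $L$ exactly when $\La$ contains a nonzero vector of $s^{-1}(V\cap U)$ for some piece $U$. In case (Sp), therefore, $\La^\circ=L$ if and only if $E\cap V^\pm=0$. This says that the $x_c$ have independent projections to $V^+$ and to $V^-$. In case (O), $\La^\circ=L$ if and only if $\La_2\cap t^{-2}V=0$. By looking at coefficients of $t^{-1}$, this says that the $x_c$ and $y_c$ together are independent. These conditions are open, and by ($*$) they can be met exactly when $T$ is admissible.
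\end{proof}

\subsection{Knuth relations}

The following lemma is a version of the main result of \cite{GLN}.

\begin{lemma}\label{lem:knuth}
For every sequence of columns $\gamma$ we have $X_\gamma=X_{\RS(\gamma)}$.
\end{lemma}

\begin{proof}
First we show that an equality $X_\gamma=X_{\gamma'}$ survives concatenation with any $\theta$. Some dense open subset of $X_\gamma$ consists of ends of both types. The galleries passing through it are dense in $\cS_{\gamma\theta}$ and in $\cS_{\gamma'\theta}$, and they have the same ends. So $X_{\gamma\theta}=X_{\gamma'\theta}$. Every lattice is $gL$ for some $g\in\GL(W)$ stabilising $W_\bullet$, and $X_{\theta\gamma}$ is the closure of the union of the $gX_\gamma$, where $gL$ runs over the ends of $\cS_\theta$. So $X_{\theta\gamma}=X_{\theta\gamma'}$.

Next, a column and its reading word have the same ends. Indeed, along a chain in $\cS_w$ with $w$ strictly decreasing, we have $\La_{i-1}\cap W_{w_i}=L\cap W_{w_i}$, so each new vector can be taken in $t^{-1}L$. Conversely, the vectors $t^{-1}x_c$ of \eqref{eq:coords} can be added in decreasing order of $c$.

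It remains to treat the elementary Knuth relations. For letters $x<y$ and $x\leq z$, they replace $\gamma=(\{x,y\},\{z\})$ by
$$\gamma'=(\{y\},\{x,z\})\ \text{ if } y\leq z,\qquad \gamma'=(\{x\},\{z,y\})\ \text{ if } z<y.$$
A general gallery in $\cS_\gamma$ has $\La_2=\La_1+\C t^{-1}u$, with $u$ general in $\La_1\cap W_z$. Put $\La_1'=L+\C u$. Then $t\La_2\subseteq\La_1'$, and the letter of $\La_1'/L$ is the largest element of $\{x,y\}$ not exceeding $z$. By additivity of contents, $(L,\La_1',\La_2)\in\cS_{\gamma'}$. Hence $X_\gamma\subseteq X_{\gamma'}$. Since $\gamma$ is a tableau, Lemma~\ref{lem:MV} and \eqref{eq:dimS} give $\dim X_\gamma=\dim\cS_\gamma=\dim\cS_{\gamma'}\geq\dim X_{\gamma'}$. Both varieties are irreducible, so they are equal.
\end{proof}

\subsection{Cancellation}

Write $\gamma\approx\gamma'$ if the following holds for every sequence of columns $\theta$: an $R$-stable constructible set of lattices contains the general point of $X_{\gamma\theta}$ if and only if it contains the general point of $X_{\gamma'\theta}$. This is an equivalence relation, and it is preserved by concatenation on the right. By Lemma~\ref{lem:knuth}, $\gamma\approx\RS(\gamma)$.

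\begin{lemma}\label{lem:cancel}
In the situation of Lemma~\ref{lem:violation}, let $\delta$ be the head of $T'$, and let $\delta'$ be obtained from it by deleting the two entries found there. Then $\delta\approx\delta'$.
\end{lemma}

\begin{proof}
In case (Sp), put $j=2k$, let $W''$ be the span of $p_k,q_k$, and let $W'$ be the span of the other $p_i,q_i$. In case (O), let $W''=Ke_j$, and let $W'$ be the span of the other $e_i$. The decomposition $W=W'\oplus W''$ is compatible with the flag, and $L=L'\oplus L''$ accordingly. Let $h\in R$ act as $1$ on $W'$ and as $s^{-1}$ on $W''$.

Let $Y\subseteq\cS_{\delta'}$ consist of the galleries whose end lies in $W'+L$. These are the direct sums of $L''$ with galleries of type $\delta'$ in $W'$, so $Y$ is irreducible. Adding $t^{-i}L''$ to the $i$th lattice defines a map $\iota\colon Y\to\cS_\delta$. Its image consists of the galleries whose end contains $s^{-1}L''$. The end of $\iota(y)$ is obtained by applying $h$ to the end of $y$.

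Let $R_0$ be the connected group of unipotent elements of $R$ with entries in $\C$. It acts on each $\cS_\gamma$. We claim that $R_0Y$ is dense in $\cS_{\delta'}$, and that $R_0\iota(Y)$ is dense in $\cS_\delta$. We use the coordinates \eqref{eq:coords}.

\emph{Density of $R_0Y$.} Take a general gallery of type $\delta'$. In case (O), the vectors $x_c,y_c$ with $c<j$ lie in $V_{j-1}$. Those with $c>j$ are independent modulo $V_j$, by Lemma~\ref{lem:violation} and ($*$). So some linear form $\sum_{i>j}\alpha_ie_i^*$ agrees with $e_j^*$ on all of them. The element of $R_0$ sending $e_i$ to $e_i-\alpha_ie_j$ for $i>j$, and fixing the other $e_i$, moves all $x_c,y_c$, and hence all $x_c'$, into $W'$. It therefore moves the gallery into $Y$. In case (Sp), the $x_c$ with $c<j$ lie in $V_{2k-2}$. The projections to $V^\pm$ of those with $c>j$ are independent modulo $V^\pm\cap V_{2k}$, for the same reason. Apply the preceding argument to $V^+$ and $p_k$, and to $V^-$ and $q_k$.

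\emph{Density of $R_0\iota(Y)$.} Take a general gallery of type $\delta$. In case (O), there are $j$ vectors among the $x_c$ with $c\leq j$ and the $y_c$ with $c<j$. By minimality of $j$ and ($*$), they form a basis of $V_j$. Expressing $y_j$ in this basis, we find that $\La_2$ contains $t^{-2}u$ for some $u\in x_j'+V_{j-1}$. As $j\in C_1$ and $x_j'$ is general in $E\cap V_j$, we have $u\in V_j\setminus V_{j-1}$. An element of $R_0$ moves $u$ to a multiple of $e_j$, and so moves the gallery into $\iota(Y)$. In case (Sp), $E\cap V_{2k-2}$ has dimension $k-1$. By minimality of $j$ and ($*$), it is a complement in $V_{2k-2}$ to each of $V^\pm\cap V_{2k-2}$. Also $E\cap V_{2k}$ maps onto $V_{2k}/V_{2k-2}$. Hence $E$ meets both $p_k+(V^+\cap V_{2k-2})$ and $q_k+(V^-\cap V_{2k-2})$. An element of $R_0$ moves these two vectors to $p_k$ and $q_k$. This proves the claim.

Now let $\theta$ be any sequence of columns, and let $Y_\theta\subseteq\cS_{\delta'\theta}$ be the preimage of $Y$, which is irreducible. Extend $\iota$ to a map $Y_\theta\to\cS_{\delta\theta}$ by applying $h$ to the later lattices. Its image is the full preimage of $\iota(Y)$. By the claim, the maps
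$$\cS_{\delta'\theta}\longleftarrow R_0\times Y_\theta\longrightarrow\cS_{\delta\theta},$$
which send $(g,y)$ to $gy$ and to $g\iota(y)$, are both dominant. The ends of $gy$ and $g\iota(y)$ lie in one $R$-orbit. As $R_0\times Y_\theta$ is irreducible, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Let $T$ be admissible, let $T^*=T\Leftarrow x$, and let $Tx$ denote $T$ followed by the column $\{x\}$. Lemmas~\ref{lem:knuth} and~\ref{lem:cancel} give $Tx\approx T^*$.

The first assertion needs proof only when a cancellation occurs, so that $T^*$ has $|T|-1$ boxes. In a general gallery of type $Tx$, the lattice before the end lies in $\cK_T$, by Lemma~\ref{lem:king}. By Proposition~\ref{prop:step}, the end $\La$ then satisfies $\dim\La/\La^\circ\geq|T|-1$. This condition is $R$-stable, so it also holds for general $\La\in\cM_{T^*}$. For such a lattice $L\subseteq\La^\circ$ and $\dim\La/L=|T|-1$, whence $\La^\circ=L$. By Lemma~\ref{lem:king}, $T^*$ is admissible. Its shape is that of a general point of $X_{Tx}$, and so differs from that of $T$ by one box.

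By induction, $w\approx P(w)$ for every word $w$. For an admissible tableau $P$, the set
$$\cA_P=\{\La\mid\La^\circ\in R\cdot L,\ P(\La)=P\}$$
is constructible and $R$-stable. It contains $\cK_P$, and hence the general point of $X_P$. Therefore $\cA_{P(w)}$ contains the general point of $X_w$. Apply this to each initial segment of $w$.
\end{proof}

\section{The Steinberg Variety and the Main Theorem}\label{sec:steinberg}

We first show that $\cB_n(\La)$ has no components other than those already found. Recall from \cite{S1} that the Springer fibre of Jordan type $\mu$ has pure dimension $\eta(\mu)$, and that its components are counted by the number $f^\mu$ of standard tableaux of shape $\mu$. Recall also that the sublattices of colength $\kappa$ in $\C[[s]]^r$ form an irreducible variety of dimension $(r-1)\kappa$. Those with quotient of a given type $\sigma$, having at most $r$ rows, form an irreducible variety of dimension $(r-1)|\sigma|-2\eta(\sigma)$ (see \cite{MV}).

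\begin{lemma}\label{lem:equidim}
The variety $\cB_n(\La)$ is the union of the closures of the $\cB_Q(\La)$, where $Q$ runs over the oscillating tableaux of length $n$ and shape $\la=\sh\La$.
\end{lemma}

\begin{proof}
Let $\cB'$ be this union and put $d=d(\la,n)$. By Proposition~\ref{prop:strata}, $\dim\cB_n(\La)\leq d$, every component of $\cB'$ has dimension $d$, and the complement of $\cB'$ has smaller dimension. Let $\pi\colon\cB_n(\La)\to\cE_\kappa(\La)$ send a chain to $\La_0$.

We show that $\cB'$ is a union of fibres of $\pi$, following \cite{S2}. For $0<i<n$, the condition $t\La_{i+1}\subseteq\La_{i-1}$ is the vanishing of a section of a line bundle. Where it holds, $\La_i$ can be moved in a projective line, which we call an $i$-line. Suppose that it holds at a point of a component of $\cB'$. The zero locus in that component has an irreducible component $D$ through the point, with $\dim D\geq d-1$. The union of the $i$-lines meeting $D$ is closed and irreducible. Either it equals $D$ or it has dimension $d$, and in both cases it lies in $\cB'$. So $\cB'$ contains every $i$-line that it meets. By the usual proof of the Jordan--H\"older theorem, any two composition series of $\La/\La_0$ are joined by changing one term at a time. Each such change is a move along an $i$-line, and the assertion follows.

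It remains to show that the closed set $\pi(\cB')$ is all of $\cE_\kappa(\La)$. If $\La/\La_0$ has Jordan type $\mu$, then $\dim\pi^{-1}(\La_0)=\eta(\mu)$. Also $\mu\supseteq\la$, since $\La/\La^\circ$ is a quotient of $\La/\La_0$. In case (O), $\cE_\kappa(\La)$ is irreducible of dimension $(N-1)\kappa$, and $\eta(\mu)\geq\eta(\la)$. In case (Sp), it is irreducible of dimension $(N-2)\kappa$. Here $t^\kappa$ kills $\La^\circ/\La_0$, so $\mu_1\leq\la_1+\kappa$. At least $\kappa$ of the $2\kappa$ boxes of $\mu/\la$ thus lie below the first row, and $\eta(\mu)\geq\eta(\la)+\kappa$. In both cases the preimage of any nonempty open subset of $\cE_\kappa(\La)$ has dimension at least $d$, and so meets $\cB'$.
\end{proof}

Our analogue of the Steinberg variety is the family of the $\cB_n(\La)$ over the varieties $\cK^\la_\nu$. Let $P$ be admissible, of shape $\la$ and content $\nu$, and let $Q$ be an oscillating tableau of the same shape and of length $n=|\la|+2\kappa$. By Lemmas~\ref{lem:MV} and~\ref{lem:king} and Proposition~\ref{prop:strata}, $\cZ_{P,Q}$ is irreducible and
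\begin{equation}\label{eq:dimZ}
\dim\cZ_{P,Q}=\eta(\nu)+(N-1)\kappa.
\end{equation}
In $\cZ_{P,Q}$ the core of the last lattice is fixed, whereas in $\cS_w$ the first lattice is fixed. We now compare these two normalisations.

Let $r$ be the rank of a piece, so that $r=m$ or $r=N$. An \emph{exponent} $a$ consists of a vector in $\mathbb Z_{\geq0}^r$ for each piece, with total sum at most $n$. In case (Sp) we write $a=(a^+,a^-)$. Let $s^a\in H$ be the corresponding diagonal element. Put $\varepsilon(a)=\frac12\sum_k|a_k^+-a_k^-|$ in case (Sp), and $\varepsilon(a)=0$ in case (O). Then $s^a\in R$ if and only if $\varepsilon(a)=0$.

Let $\Gamma_a$ be the affine space of upper triangular $h\in H$ with diagonal $s^a$, whose other entries are polynomials in $s$ of degree at most $n$. For $h\in\Gamma_a$, the element $u_h=hs^{-a}$ is unipotent, and so lies in $R$. By Hermite normal form, every split sublattice of $L$ of colength at most $n$ is $hL$, with $h\in\Gamma_a$ for a unique $a$. Likewise, every split lattice containing $L$ with colength at most $n$ is $h^{-1}L$, with $h\in\Gamma_a$ for a unique $a$.

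The nonempty fibres of the maps $h\mapsto hL$ and $h\mapsto u_h^{-1}L=s^ah^{-1}L$ have codimensions
$$\alpha=\sum(r-i)a_i\qquad\text{and}\qquad\alpha'=\sum(i-1)a_i$$
in $\Gamma_a$, the sums being over all pieces and all $i$. Indeed, work in one piece. If $hL$ is fixed, the part of column $j$ above the diagonal ranges over a coset of a sublattice of $\C[[s]]^{j-1}$ of colength $\sum_{i<j}a_i$, and this sublattice contains $s^{n+1}\C[[s]]^{j-1}$. Fixing $h^{-1}L$ amounts to fixing the span of the rows, and row $i$ then contributes $\sum_{j>i}a_j$.

Fix $P,Q$ as above, a word $w$, an exponent $a$, and an $R$-stable constructible set $\cC$ of chains. Among the chains in $\cC$ with word $w$, with $P(\La_n)=P$ and with $Q(\La_\bullet)=Q$, define two subsets:
\begin{align*}
Z^*&:\quad \La_n^\circ=L,\quad \La_0=hL\ \text{ for some }h\in\Gamma_a;\\
S^*&:\quad \La_0=s^aL,\quad \La_n^\circ=u_h^{-1}L\ \text{ for some }h\in\Gamma_a.
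\end{align*}

\begin{lemma}\label{lem:codim}
The set $Z^*$ is nonempty if and only if $S^*$ is, and in that case
$$\dim\cZ_{P,Q}-\dim Z^*=\dim\cS_w-\dim S^*+\varepsilon(a).$$
\end{lemma}

\begin{proof}
The map $(h,\La_\bullet)\mapsto(h,u_h^{-1}\La_\bullet)$ identifies
$$\{(h,\La_\bullet)\in\Gamma_a\times Z^*\mid\La_0=hL\}\quad\text{with}\quad\{(h,\La_\bullet)\in\Gamma_a\times S^*\mid\La_n^\circ=u_h^{-1}L\}.$$
This gives the first assertion, and the equality $\dim Z^*-\alpha=\dim S^*-\alpha'$. It remains to show that
\begin{equation}\label{eq:count}
\dim\cZ_{P,Q}-\dim\cS_w=\alpha-\alpha'+\varepsilon(a).
\end{equation}
Take a chain in $Z^*$. Since $u_h$ acts trivially on each $W_j/W_{j-1}$, the content of $L/\La_0$ equals the content $\xi$ of $L/s^aL$. So $w$ has content $\nu+\xi$. By \eqref{eq:dimS} and \eqref{eq:dimZ}, the left side of \eqref{eq:count} is $(N-1)\kappa-\eta(\xi)$.

In case (O) we have $\xi=2a$ and $\kappa=|a|$, which gives $\sum(N+1-2i)a_i=\alpha-\alpha'$. In case (Sp) we have $\xi_{2k-1}=\max(a_k^+,a_k^-)$, $\xi_{2k}=\min(a_k^+,a_k^-)$ and $2\kappa=|a^+|+|a^-|$. Thus
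$$\eta(\xi)=\sum_k\big(2k-\tfrac32\big)(a_k^++a_k^-)-\varepsilon(a),$$
and the left side of \eqref{eq:count} is $\sum_k(m+1-2k)(a_k^++a_k^-)+\varepsilon(a)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $\cB_Q(\La)$ are disjoint, and are irreducible of dimension $d(\la,n)$ by Proposition~\ref{prop:strata}. With Lemma~\ref{lem:equidim}, this gives (a). The variety $\cK^\la_\nu$ is the disjoint union of the $\cK_P$, so (b) follows from Lemmas~\ref{lem:MV} and~\ref{lem:king}. Part (d) is contained in Proposition~\ref{prop:generic}. For (c) we use Lemma~\ref{lem:codim}, with $\cC$ the set of all chains.

Let $w$ be a word and put $(P,Q)=(P(w),Q(w))$. By Proposition~\ref{prop:generic}, a general chain in $\cS_w$ has $P(\La_n)=P$, $Q(\La_\bullet)=Q$ and $L\subseteq\La_n^\circ\in R\cdot L$. There are finitely many exponents, so for one exponent $a$ a general chain has $\La_n^\circ=h^{-1}L$ with $h\in\Gamma_a$. If $h^{-1}L=gL$ with $g\in R$, then the diagonal entries of $hg$ are units, so $\varepsilon(a)=0$. Hence $s^a\in R$, and $s^a$ carries the general chain of $\cS_w$ into $S^*$. By Lemma~\ref{lem:codim}, $Z^*$ is dense in $\cZ_{P,Q}$. So the general chain of $\cZ_{P,Q}$ has word $w$.

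Conversely, let $(P,Q)$ be any pair as in (c), and choose $w$ and $a$ so that $Z^*$ is dense in $\cZ_{P,Q}$. The chains with word $w$ starting at $s^aL$ form a variety isomorphic to $\cS_w$, so $\dim S^*\leq\dim\cS_w$. Lemma~\ref{lem:codim} now forces $\varepsilon(a)=0$ and $\dim S^*=\dim\cS_w$. Applying $s^{-a}\in R$, we see that a general chain in $\cS_w$ has $P(\La_n)=P$ and $Q(\La_\bullet)=Q$. By (d), $(P,Q)=(P(w),Q(w))$. The two maps are therefore mutually inverse, and Lemma~\ref{lem:berele} identifies the second with Berele's in case (Sp).
\end{proof}

The second paragraph of this proof applies to any $\cC$ containing the general chain of $\cS_w$, and gives the following.

\begin{corollary}\label{cor:transfer}
An $R$-stable constructible set of chains which contains the general point of $\cS_w$ also contains the general point of $\cZ_{P(w),Q(w)}$.
\end{corollary}

\begin{example}
Let $n=2$, $P=\varnothing$ and $Q=(\varnothing,(1),\varnothing)$. A general chain in $\cZ_{P,Q}$ has $\La_2=L$, $\La_1=\ker\phi$ for a general $\phi$, and $\La_0=\La_1^\circ$. As $e_1\notin\La_1$, we have $w_2=1$. In case (O), $te_1\in\La_1\setminus\La_0$, so $w=11$. In case (Sp), $te_1\in\La_0$ while $\phi(q_1)p_1-\phi(p_1)q_1\in\La_1\setminus\La_0$, so $w=21$. In each case this is the only word of length two which cancels.
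\end{example}

\section{Branching Multiplicities}\label{sec:branching}

Let $G=\Sp_N(\C)$ or $\Or_N(\C)$, according to the case. Its irreducible representations $V^G_\la$ are indexed by the admissible partitions. For a partition $\mu$ with at most $N$ rows, let $V_\mu$ be the corresponding representation of $\GL_N(\C)$. Positive rules for the multiplicity of $V^G_\la$ in $V_\mu$ are known \cite{Su,JK}, and in case (Sp) the equality of (1) and (3) below goes back to \cite{Su}; see also \cite{W2}. The geometry shows why (1) does not depend on $P$, and identifies it with a number of components.

\begin{theorem}
Let $\sh\La=\la$ and $|\mu|=n=|\la|+2\kappa$. Let $\cE^\mu\subseteq\cE_\kappa(\La)$ be the locus where $\La/\La_0$ has Jordan type $\mu$. Then $\dim\cE^\mu\leq d(\la,n)-\eta(\mu)$. For any admissible tableau $P$ of shape $\la$, the following numbers are equal:
\begin{enumerate}
\item the number of tableaux of shape $\mu$ whose reading word $w$ has $P(w)=P$;
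\item the number of irreducible components of $\cE^\mu$ of dimension $d(\la,n)-\eta(\mu)$;
\item the multiplicity of $V^G_\la$ in $V_\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Over $\cE^\mu$, the map $\pi$ is Zariski locally trivial, with fibre the Springer fibre of type $\mu$. This gives the bound. Write $k_{\mu\la}$ for the number (2); it does not depend on $\La$, because the lattices of shape $\la$ form one $H$-orbit. By Theorem~\ref{thm:main}(a), there are $k_{\mu\la}f^\mu$ oscillating tableaux $Q$ for which $\La_n/\La_0$ has type $\mu$ at a general point of $\cB_Q(\La)$, and hence at a general point of $\cZ_{P,Q}$. On $\cS_w$, the general type of $\La_n/\La_0$ is the shape of $\RS(w)$, by Lemmas~\ref{lem:MV} and~\ref{lem:knuth}. So Theorem~\ref{thm:main}(c) and Corollary~\ref{cor:transfer} show that exactly $k_{\mu\la}f^\mu$ words $w$ have $P(w)=P$ and $\RS(w)$ of shape $\mu$. By Lemma~\ref{lem:knuth} and Theorem~\ref{thm:main}(d), $P(w)$ depends only on $\RS(w)$. Each tableau of shape $\mu$ arises from $f^\mu$ words, so (1) equals (2). We put $k_{\mu\la}=0$ when $|\mu|-|\la|$ is odd or negative.

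In case (Sp), give the letters $2k-1$ and $2k$ the weights $x_k$ and $x_k^{-1}$. Insertion preserves weights, and the character of $V^G_\la$ is the generating function of the admissible tableaux of shape $\la$ \cite{Ki}. By (1), the restriction of $V_\mu$ has the same character as $\bigoplus_\la(V_\la^G)^{\oplus k_{\mu\la}}$.

In case (O) we write $k^N_{\mu\la}$. Knuth equivalence is preserved by restricting words to an interval of letters \cite[\S3.2]{Fu}. It follows from Definition~\ref{def:insertion} that $P(w)_{\leq j}$ is the result of inserting only the letters of $w$ that are $\leq j$.

Suppose first that $N\geq2n$. Put $J=N-n$, and choose $P$ with all entries greater than $J$; any such tableau is admissible. In a word of length $n$, only letters less than $n$ can cancel. So a tableau $T$ inserts to $P$ if and only if $T_{\leq J}$ inserts to the empty tableau and the remaining skew tableau rectifies to $P$. This gives $k^N_{\mu\la}=\sum_\rho k^J_{\rho\varnothing}c^\mu_{\rho\la}$, where the $c^\mu_{\rho\la}$ are Littlewood--Richardson coefficients \cite[\S5.1]{Fu}. In rank $J$ and with $\La=L$, the variety $\cE^\rho$ is empty unless $\rho=2\sigma$ for a partition $\sigma$. It is then irreducible, of dimension $(J-1)|\sigma|-\eta(\rho)$, so $k^J_{\rho\varnothing}=1$. Thus $k^N_{\mu\la}=\sum_\sigma c^\mu_{2\sigma,\la}$, which is (3) by Littlewood's restriction rule \cite{HTW}.

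For arbitrary $N$, choose $N'\geq\max(N,2n)$. Count in two ways the tableaux of shape $\mu$ in $N'$ letters whose reading word $w$ has $P(w)_{\leq N}=P$. We obtain
$$\sum_\rho k^{N'}_{\mu\rho}A_{\rho\la}=\sum_{\tau\subseteq\mu}B_{\mu\tau}k^N_{\tau\la}.$$
Here $A_{\rho\la}$ counts the admissible tableaux of shape $\rho$ in $N'$ letters which extend $P$, and $B_{\mu\tau}$ counts the skew tableaux of shape $\mu/\tau$ in $N'-N$ letters. Restriction from $\Or_j$ to $\Or_{j-1}$ removes a horizontal strip in all ways that leave a partition admissible for $\Or_{j-1}$ \cite{P2}. So $A$ and $B$ are the branching multiplicities from $\Or_{N'}$ to $\Or_N$ and from $\GL_{N'}$ to $\GL_N$. The multiplicities (3) therefore satisfy the same identity. The left sides agree by the previous paragraph, and $B_{\mu\mu}=1$, so induction on $|\mu|$ completes the proof.
\end{proof}

\section{Further Directions}

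\subsection{Bases of Brauer algebra modules}
Oscillating tableaux of length $n$ and shape $\la$ count the multiplicity of $V^G_\la$ in $(\C^N)^{\otimes n}$, and the multiplicity space is a simple module for the Brauer algebra. By Theorem~\ref{thm:main}, the top homology of $\cB_n(\La)$ has the same dimension. We have not constructed an action of the Brauer algebra on it. An action by convolution would give these modules bases of irreducible components, extending the Springer bases which occur for $n=|\la|$. It would be interesting to compute the action of the generators in such bases, and to compare them with the dual $\imath$canonical bases of quantum symmetric pairs.

\begin{thebibliography}{HTW}

\bibitem[Be]{Be} A.~Berele, \emph{A Schensted-type correspondence for the symplectic group}, J. Combin. Theory Ser. A \textbf{43} (1986), 320--328.

\bibitem[FKK]{FKK} B.~Fontaine, J.~Kamnitzer and G.~Kuperberg, \emph{Buildings, spiders, and geometric Satake}, Compos. Math. \textbf{149} (2013), 1871--1912.

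\bibitem[Fu]{Fu} W.~Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.

\bibitem[GN]{GN} D.~Gaitsgory and D.~Nadler, \emph{Spherical varieties and Langlands duality}, Mosc. Math. J. \textbf{10} (2010), 65--137.

\bibitem[GL]{GL} S.~Gaussent and P.~Littelmann, \emph{LS galleries, the path model, and MV cycles}, Duke Math. J. \textbf{127} (2005), 35--88.

\bibitem[GLN]{GLN} S.~Gaussent, P.~Littelmann and A.~H.~Nguyen, \emph{Knuth relations, tableaux and MV-cycles}, J. Ramanujan Math. Soc. \textbf{28A} (2013), 191--219.

\bibitem[HTW]{HTW} R.~Howe, E.-C.~Tan and J.~Willenbring, \emph{Stable branching rules for classical symmetric pairs}, Trans. Amer. Math. Soc. \textbf{357} (2005), 1601--1626.

\bibitem[JK]{JK} I.-S.~Jang and J.-H.~Kwon, \emph{Flagged Littlewood--Richardson tableaux and branching rule for classical groups}, J. Combin. Theory Ser. A \textbf{181} (2021), 105419.

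\bibitem[Ki]{Ki} R.~C.~King, \emph{Weight multiplicities for the classical groups}, Lecture Notes in Phys. \textbf{50}, Springer, 1976, 490--499.

\bibitem[Le]{Le} C.~Lecouvey, \emph{Schensted-type correspondence, plactic monoid, and jeu de taquin for type $C_n$}, J. Algebra \textbf{247} (2002), 295--331.

\bibitem[vL]{vL} M.~A.~A.~van Leeuwen, \emph{A Robinson--Schensted algorithm in the geometry of flags for classical groups}, Ph.D. thesis, Utrecht, 1989.

\bibitem[Ma]{Ma} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MV]{MV} I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. \textbf{166} (2007), 95--143.

\bibitem[Na]{Na} D.~Nadler, \emph{Perverse sheaves on real loop Grassmannians}, Invent. Math. \textbf{159} (2005), 1--73.

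\bibitem[NRS]{NRS} V.~Nandakumar, D.~Rosso and N.~Saunders, \emph{Irreducible components of exotic Springer fibres}, J. Lond. Math. Soc. \textbf{98} (2018), 609--637.

\bibitem[Ng]{Ng} S.~Nguyen, \emph{RSK with a twist, mirabolic Steinberg variety, and Pak--Postnikov representations}, arXiv:2611.31409.

\bibitem[P1]{P1} R.~A.~Proctor, \emph{A Schensted algorithm which models tensor representations of the orthogonal group}, Canad. J. Math. \textbf{42} (1990), 28--49.

\bibitem[P2]{P2} R.~A.~Proctor, \emph{Young tableaux, Gelfand patterns, and branching rules for classical groups}, J. Algebra \textbf{164} (1994), 299--360.

\bibitem[RT]{RT} T.~Roby and I.~Terada, \emph{A two-dimensional pictorial presentation of Berele's insertion algorithm for symplectic tableaux}, Electron. J. Combin. \textbf{12} (2005); arXiv:math/0407046.

\bibitem[Ro]{Ro} D.~Rosso, \emph{Classic and mirabolic Robinson--Schensted--Knuth correspondence for partial flags}, Canad. J. Math. \textbf{64} (2012), 1090--1121.

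\bibitem[S1]{S1} N.~Spaltenstein, \emph{The fixed point set of a unipotent transformation on the flag manifold}, Indag. Math. \textbf{38} (1976), 452--456.

\bibitem[S2]{S2} N.~Spaltenstein, \emph{On the fixed point set of a unipotent element on the variety of Borel subgroups}, Topology \textbf{16} (1977), 203--204.

\bibitem[St]{St} R.~Steinberg, \emph{An occurrence of the Robinson--Schensted correspondence}, J. Algebra \textbf{113} (1988), 523--528.

\bibitem[Su]{Su} S.~Sundaram, \emph{On the combinatorics of representations of $Sp(2n,\C)$}, Ph.D. thesis, MIT, 1986.

\bibitem[Te]{Te} I.~Terada, \emph{Brauer diagrams, updown tableaux and nilpotent matrices}, J. Algebraic Combin. \textbf{14} (2001), 229--267.

\bibitem[Tp]{Tp} P.~E.~Trapa, \emph{Generalized Robinson--Schensted algorithms for real groups}, Int. Math. Res. Not. (1999), 803--834.

\bibitem[Tv]{Tv} R.~Travkin, \emph{Mirabolic Robinson--Schensted--Knuth correspondence}, Selecta Math. \textbf{14} (2009), 727--758.

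\bibitem[W1]{W1} H.~Watanabe, \emph{A new tableau model for representations of the special orthogonal group}, J. Algebraic Combin. \textbf{58} (2023).

\bibitem[W2]{W2} H.~Watanabe, \emph{Symplectic tableaux and quantum symmetric pairs}, arXiv:2308.01718.

\bibitem[W3]{W3} H.~Watanabe, \emph{Berele row-insertion and quantum symmetric pairs}, preprint, 2025.

\end{thebibliography}

\end{document}
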